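\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\G}{{\mathit\Gamma}}
\newcommand{\tn}{{\tilde n}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\BS}{\mathbf S}
\newcommand{\sm}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\allowdisplaybreaks[1]

\begin{document}
\title[PERIOD POLYNOMIALS ON $\G_0(N)$]
{Period polynomials on $\G_0(N)$ and Eichler integrals on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F11, 11F25}
\keywords{Period polynomials, Eichler integrals, Hecke operators}

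\begin{abstract}
Let $R_n$ be the cusp form of weight $w+2$ on $\G_0(N)$, $N>1$, that
represents the $n$-th period. Fukuhara and Yang expressed the odd or
even period polynomial of $R_n$ by Bernoulli polynomials. We give a
short proof of their theorem for all levels and weights. One change of
variable identifies the real part of the Eichler integral of $R_n$ with
an absolutely convergent sum of piecewise polynomials, and this sum
cancels term by term under the Fricke involution. The same argument
gives their formula for the Hecke translates of $R_n$. As applications,
we recover their bases and Hecke matrices for $\G_0(2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a cusp form of weight $w+2$ on $\G_0(N)$. Each of the periods
$$
  r_n(f)=\int_0^{i\infty}f(z)z^n\,dz,\qquad 0\le n\le w,
$$
is, up to a constant, the Petersson product of $f$ with a fixed cusp
form $R_n$. For $N=1$, Kohnen and Zagier \cite{KZ} evaluated
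$r_j(R_n)$ in terms of Bernoulli numbers whenever $j+n$ is odd. Higher
levels were considered by Antoniadis \cite{An} and by Fukuhara and Yang
\cite{FY}. The latter authors found a closed formula for every $N>1$,
extended it to the forms $T_mR_n$, and deduced explicit bases and Hecke
matrices for $\G_0(2)$.

Let us recall how the formula is proved in \cite{KZ,FY}. One writes
$R_n$ as Cohen's series of rational functions \cite{Co} and integrates
along the imaginary axis. For some values of $j$ the sum and the
integral cannot be interchanged. The series is therefore split into
pieces, the integrals are truncated, and the boundary contributions are
found as limits of Riemann sums. This method is still in use for related
cusp forms; see \cite{KLR}. A second approach rests on the
Rankin--Selberg method. (See \cite{Z1,DO} for level one and \cite{CPZ}
for squarefree level.)

The purpose of this article is to give a simpler proof. We determine the
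real part of the Eichler integral of $R_n$ as a periodic function on the
real line. Its Fourier coefficients are the numbers $r_n(P_l)$, where
$P_l$ is the classical Poincar\'e series. A change of variable turns
each term of $r_n(P_l)$ into
$$
  \int_{-b/a}^{-d/c}(ax+b)^n(cx+d)^{w-n}e^{2\pi ilx}\,dx,
$$
and from this the function can be read off. It is a sum of polynomials
cut off to intervals, minus a Bernoulli function, minus the constant
that makes its mean zero. On applying the Fricke involution the sum
cancels, and the whole period polynomial appears at once. The only
estimate for the series is a comparison with $\sum a^{-2}c^{-2}$. There
are no truncations, Riemann sums, residues or Eisenstein series, and no
coefficient needs separate treatment. Cohen's series is not used either.

Piecewise polynomial sums of this kind are not new. The idea of viewing
them as Eichler integrals, together with the use of their mean values
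and of their cancellation under inversion, is due to Zagier \cite{Z2},
who treated powers of quadratic polynomials at level one. (See also
\cite{Be}.) For the forms $R_n$ of level one, counterparts of our
Proposition \ref{prop:key} were obtained by Fukuhara \cite{Fu} at
rational points, as Dedekind symbols, and by L\"obrich and
Schwagenscheidt \cite{LS} in the upper half-plane. We borrow the sign
$s(g)$ below from \cite{LS}. Both papers take the formula of Kohnen and
Zagier as an input. Our point is that the Eichler integral can be found
first, at any level $N>1$, and with less work than its periods.

\section{Definitions and statements of results}

We fix an integer $N>1$ and an even integer $w>0$, and write
$\G=\G_0(N)$ and $\tn=w-n$. The period polynomial of a cusp form
$f\in S_{w+2}(\G)$ and its even and odd parts are
$$
  r(f)(X):=\int_0^{i\infty}f(z)(X-z)^w\,dz,\qquad
  r^\pm(f)(X):=\frac{r(f)(X)\pm r(f)(-X)}2.
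$$
The Petersson product is
$(f,h):=\iint_{\G\backslash\mathbb H}f(z)\overline{h(z)}y^w\,dx\,dy$.
We write $B_k$ and $B_k(x)$ for the Bernoulli numbers and polynomials,
and put
$$
  B_k^0(x):=B_k(x)+\frac k2x^{k-1}
  =\sum_{j\text{ even}}\binom kjB_jx^{k-j}.
$$
Thus $B_k^0(-x)=(-1)^kB_k^0(x)$.

\begin{defn}\label{def:R} Let $0<n<w$ and $c_w:=2^{-1}(2i)^{w+1}$.
\begin{enumerate}
\item The cusp form $R_n\in S_{w+2}(\G)$ is determined by
$$
  r_n(f)=(f,c_wR_n)\qquad\text{for all }f\in S_{w+2}(\G).
$$
\item The polynomial $S_{N,w,n}$ is given by
$$
  S_{N,w,n}(X):=\frac{N^\tn X^w}{\tn+1}B^0_{\tn+1}\Bigl(\frac1{NX}\Bigr)
  -\frac1{n+1}B^0_{n+1}(X).
$$
\end{enumerate}
\end{defn}

The main theorem is the following.

\begin{thm}[{\cite[Theorem 2.1]{FY}}]\label{thm:main}
Let $0<n<w$. If $n$ is even, then
$$
  r^-(R_n)(X)=S_{N,w,n}(X).
$$
If $n$ is odd, then
\begin{multline*}
  r^+(R_n)(X)=S_{N,w,n}(X)\\
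  -\frac{(w+2)B_{n+1}B_{\tn+1}}{(n+1)(\tn+1)B_{w+2}}
  \Biggl(\frac{X^w}N\prod_{p|N}\frac{1-p^{-(n+1)}}{1-p^{-(w+2)}}
  -\frac1{N^{n+1}}\prod_{p|N}\frac{1-p^{-(\tn+1)}}{1-p^{-(w+2)}}\Biggr),
\end{multline*}
the products being over the primes dividing $N$.
\end{thm}

\noindent{\bf Remark.} In \cite[Definition 2.1]{FY} the imaginary
constant $c_w$ stands outside the Petersson product, which would replace
$R_n$ by $-R_n$. The computations there are made with the series of
\cite[Lemma 3.1]{FY}, and that series is our $R_n$; an imaginary
constant is left unconjugated in the proof of that lemma. The sign can
be checked for $N=2$, $w=6$. Our $R_2$ is then a negative multiple of
$\eta(z)^8\eta(2z)^8$, so the coefficient $-6r_1(R_2)$ of $X^5$ is
negative, as it is in $S_{2,6,2}(X)=-(4X^5-5X^3+X)/15$.
\medskip

We turn next to the Hecke operators. For a real matrix $g=\sm abcd$ of
positive determinant, let
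$(f|g)(z):=(\det g)^{w/2+1}(cz+d)^{-w-2}f(gz)$.

\begin{defn} Let $m$ be a positive integer and let $0<n<w$.
\begin{enumerate}
\item $H_{N,m}$ is the set of integer matrices $\sm abcd$ of determinant
$m$ with $N|c$ and $\gcd(a,N)=1$, and
$T_mf:=m^{w/2}\sum_{g\in\G\backslash H_{N,m}}f|g$.
\item The polynomial $S^m_{N,w,n}$ is given by
\begin{align*}
  S^m_{N,w,n}(X):={}&\frac12\sum_{\substack{\sm abcd\in H_{N,m}\\abcd<0}}
  \sgn(ab)(aX+b)^n(cX+d)^\tn\\
  &+\sum_{\substack{ad=m,\ a>0\\ \gcd(a,N)=1}}
  \left\{\frac{a^nN^\tn X^w}{\tn+1}B^0_{\tn+1}\Bigl(\frac d{NX}\Bigr)
  -\frac{d^\tn}{n+1}B^0_{n+1}(aX)\right\}.
\end{align*}
\end{enumerate}
\end{defn}

The form $T_mR_n$ is the one denoted by $R^m_{\G_0(N),w,n}$ in \cite{FY}.

\begin{thm}[{\cite[Theorem 2.3]{FY}}]\label{thm:hecke}
Let $n$ be even, $0<n<w$. If $N\nmid m$, then
$r^-(T_mR_n)=S^m_{N,w,n}$. If $N|m$, then
$$
  r^-(T_mR_n)(X)=S^m_{N,w,n}(X)-\frac{(NX)^w}{n+1}
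  \sum_{d|N}\frac{\mu(N/d)}{d^n}\sum_{c|(m/N)}c^\tn
  B^0_{n+1}\Bigl(\frac{md}{cN^2X}\Bigr),
$$
with $\mu$ the M\"obius function.
\end{thm}

Finally, let $N=2$. The dimension of $S_{w+2}(\G_0(2))$ is
$d_w:=\lfloor(w-2)/4\rfloor$ (see \cite[Chapter 3]{DS}), and the two
theorems have the following consequences.

\begin{thm}[{\cite[Theorem 2.4 and Corollary 2.5]{FY}}]\label{thm:basis}
For $N=2$, the four families
$$
  (R_{2i}),\quad(R_{w-2i}),\quad(R_{2i-1}),\quad(R_{w-2i+1})
  \qquad(1\le i\le d_w)
$$
are bases of $S_{w+2}(\G_0(2))$, and $r^+$ and $r^-$ are injective on
this space.
\end{thm}

\begin{cor}[{cf.\ \cite[Theorem 2.7]{FY}}]\label{cor:matrix}
Let $N=2$, put
$\langle\sum a_\nu X^\nu,\sum b_\nu X^\nu\rangle:=\sum a_\nu b_\nu$, and
form the rational $d_w\times d_w$ matrices
$$
  \BS_1:=\bigl[\langle S_{2,w,2i},S_{2,w,2j}\rangle\bigr],\qquad
  \BS_2:=\bigl[\langle S_{2,w,2i},r^-(T_mR_{2j})\rangle\bigr],
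$$
where $r^-(T_mR_{2j})$ is given by Theorem \ref{thm:hecke}. Then $T_m$
has matrix $\BS_1^{-1}\BS_2$ in the basis $(R_{2i})$.
\end{cor}

For even $m$, the extra term of Theorem \ref{thm:hecke} must be included
in $\BS_2$, as is done in the computer program of \cite{FY}. We do not
revisit the further application in \cite{FY} to products of Eisenstein
series.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin by listing the textbook facts that will be used. (For those on
modular forms, see \cite{DS,Iw}.) Put $e_l(z)=e^{2\pi ilz}$, and let
$\G_\infty$ be the group of matrices $\pm\sm 1b01$, $b\in\ZZ$. A cusp
form $f=\sum_{l\ge1}a_l(f)e_l$ is $O(y^{-w/2-1})$ on $\mathbb H$ and
decays exponentially as $y\to\infty$. For $l\ge1$, the Poincar\'e series
$P_l$ is a cusp form, and
\begin{equation}\label{eq:poincare}
  P_l:=\sum_{g\in\G/\G_\infty}e_l|g^{-1},\qquad
  (f,P_l)=\frac{w!}{(4\pi l)^{w+1}}\,a_l(f).
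\end{equation}
With $W=\sm0{-1}N0$, the map $f\mapsto f|W$ is a self-adjoint involution
of $S_{w+2}(\G)$. Writing $\{x\}$ for the fractional part, the function
$B_{k+1}(\{x\})$ has mean zero, and
\begin{equation}\label{eq:bfourier}
  -\int_0^1\frac{B_{k+1}(\{x\})}{k+1}e_l(x)\,dx
  =\frac{k!}{(-2\pi il)^{k+1}}=\int_0^{i\infty}u^ke_l(u)\,du
  \qquad(k,l\ge1).
\end{equation}
Lastly, Euler's formula states that $\zeta(k)=-(2\pi i)^kB_k/(2\cdot k!)$
for even $k\ge2$.

The Eichler integral of $f$ is
$$
  E_f(\tau):=\int_\tau^{i\infty}f(z)(z-\tau)^w\,dz
  =i^{w+1}\int_0^\infty f(\tau+iy)y^w\,dy.
$$
Since $w\ge2$, the bounds on $f$ show that $E_f$ is continuous on
$\mathbb H\cup\RR$. It has period $1$. For real $x$ we put
$F_f(x):=\re E_f(x)$.

\begin{lem}\label{lem:eichler}
The function $F_f$ has mean zero, and
\begin{align}
  \int_0^1F_f(x)e_l(x)\,dx&=(P_l,c_wf)&&(l\ge1),\label{eq:fourier}\\
  \re r(f)(x)&=F_f(x)-N^{w/2}x^wF_{f|W}(Wx)&&(x\in\RR,\ x\ne0).
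  \label{eq:recip}
\end{align}
\end{lem}

\begin{proof}
The integral $\int_0^1E_f(x)e_{-l}(x)\,dx$ vanishes for $l\le0$. For
$l\ge1$ it equals $i^{w+1}w!(2\pi l)^{-w-1}a_l(f)=2(c_wf,P_l)$. As
$F_f=(E_f+\overline{E_f})/2$, this gives the mean and
\eqref{eq:fourier}. For $\tau\in\mathbb H$, the substitution $z=Wu$
gives
$$
  E_f(\tau)-r(f)(\tau)=\int_\tau^0f(z)(z-\tau)^w\,dz
  =N^{w/2}\tau^wE_{f|W}(W\tau).
$$
Let $\tau\to x$ and take real parts.
\end{proof}

\begin{lem}\label{lem:sym}
\begin{enumerate}
\item We have $-N^{w/2}R_n|W=(-N)^\tn R_\tn$.
\item Let $f=T_mR_n$ with $m\ge1$. On the real line, $\re r(f)$ equals
$r^-(f)$ if $n$ is even, and $r^+(f)$ if $n$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
The substitution $z=Wu$ gives $-N^{w/2}r_n(h|W)=(-N)^\tn r_\tn(h)$ for
every cusp form $h$, and (1) follows by self-adjointness.

On the imaginary axis, changing the signs of $b$ and $c$ conjugates the
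terms of $P_l$. Hence $P_l$ is real there, and
$(P_l,c_wR_n)=r_n(P_l)\in i^{n+1}\RR$. By \eqref{eq:poincare}, the
Fourier coefficients of $R_n$ lie in $i^n\RR$. So do those of $f$, which
are integral combinations of them. Thus $r_j(f)\in i^{n+j+1}\RR$, and
(2) follows from $r(f)(X)=\sum_j(-1)^j\binom wjr_j(f)X^{w-j}$.
\end{proof}

For an integer matrix $g=\sm abcd$ of positive determinant and for
irrational $x$, we define
\begin{gather*}
  Q_{n,g}(x):=(ax+b)^n(cx+d)^\tn,\qquad
  s(g):=\begin{cases}\sgn(ac)&\text{if }ac\ne0,\\
  \sgn(bd)&\text{if }ac=0,\end{cases}\\
  \phi_{n,g}(x):=\tfrac12\bigl(\sgn(gx)-s(g)\bigr)Q_{n,g}(x),
\end{gather*}
where $\sgn0=0$. If $ac\ne0$, then $\phi_{n,g}$ equals
$-\sgn(ac)Q_{n,g}$ between $-b/a$ and $-d/c$, and vanishes elsewhere.
The matrices with $ac=0$ will enter through the identity
\begin{equation}\label{eq:bern}
  -\frac{B_{k+1}(\{x\})}{k+1}
  =\frac12\sum_{b\in\ZZ}\bigl(\sgn(x+b)-\sgn b\bigr)(x+b)^k
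  -\frac{B^0_{k+1}(x)}{k+1}\qquad(k\ge1),
\end{equation}
in which the sum is finite. For $0<x<1$ only $b=0$ contributes, and
\eqref{eq:bern} is the definition of $B^0_{k+1}$. It then holds in
general, because the right side is a difference of two terms, each of
which increases by $(x^k+(x+1)^k)/2$ when $x$ is replaced by $x+1$.

The next proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Let $0<n<w$. For almost all real $x$,
$$
  F_{R_n}(x)=\sum_{g\in\G/\{\pm1\}}\phi_{n,g}(x)
  -\frac{B^0_{n+1}(x)}{n+1}-\kappa_n,
$$
and the series converges absolutely. Here $\kappa_n=0$ for even $n$,
while for odd $n$
$$
  \kappa_n=-\frac{(w+2)B_{n+1}B_{\tn+1}}{(n+1)(\tn+1)B_{w+2}}\cdot
  \frac1{N^{n+1}}\prod_{p|N}\frac{1-p^{-(\tn+1)}}{1-p^{-(w+2)}}.
$$
\end{prop}

\begin{proof}
By \eqref{eq:fourier} and the definition of $R_n$, we have
$\int_0^1F_{R_n}e_l\,dx=r_n(P_l)$ for $l\ge1$. We integrate $P_l$ term
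by term and substitute $z=gu$. This gives
\begin{equation}\label{eq:unfold}
  \int_0^1F_{R_n}(x)e_l(x)\,dx
  =\sum_{g\in\G/\G_\infty}\int_{g^{-1}0}^{g^{-1}\infty}
  Q_{n,g}(u)e_l(u)\,du,
\end{equation}
the paths being geodesics. To justify the interchange, note that the
cosets correspond to the first columns $\pm(a,c)$ with $\gcd(a,c)=1$ and
$N|c$, and that $a\ne0$ because $N>1$. Except for the identity coset,
the path is a semicircle from $-b/a$ to $-d/c=-b/a-1/(ac)$. On it, and
also on its diameter, we have $|au+b|\le1/|c|$, $|cu+d|\le1/|a|$ and
$|e_l(u)|\le1$. Along either path, therefore,
\begin{equation}\label{eq:bound}
  \int|Q_{n,g}(u)e_l(u)|\,|du|\le\frac\pi2\,|a|^{-\tn-1}|c|^{-n-1}.
\end{equation}
This is summable, since $n,\tn\ge1$.

The integrands in \eqref{eq:unfold} are entire, so each semicircle may
be replaced by its diameter. A term with $c\ne0$ then becomes
$\int_\RR\phi_{n,g}e_l\,dx$. For such $g$, right multiplication by
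$\sm1101$ changes $\phi_{n,g}(x)$ into $\phi_{n,g}(x+1)$. Hence these
terms add up to $\int_0^1Ge_l\,dx$, where
$$
  G(x):=\sum_{g\in\G/\{\pm1\},\ c\ne0}\phi_{n,g}(x).
$$
By \eqref{eq:bound}, this series converges absolutely almost everywhere,
and in $L^1[0,1]$, to a function of period $1$. The term of the identity
coset is \eqref{eq:bfourier} with $k=n$. Now a real integrable function
of period $1$ is determined almost everywhere by its mean and its
integrals against $e_l$, $l\ge1$. Consequently
$$
  F_{R_n}(x)=G(x)-\frac{B_{n+1}(\{x\})}{n+1}-\int_0^1G(t)\,dt
$$
almost everywhere, and \eqref{eq:bern} supplies the terms $\phi_{n,g}$
with $c=0$.

It remains to find the mean of $G$. The substitution $u=-b/a-t/(ac)$,
$0\le t\le1$, turns $\int_{-b/a}^{-d/c}Q_{n,g}\,du$ into a beta
integral, whence
$$
  \int_0^1G(t)\,dt=(-1)^{n+1}\frac{n!\,\tn!}{(w+1)!}
  \sum_{\substack{a>0,\ c\ne0,\ N|c\\ \gcd(a,c)=1}}\frac1{a^{\tn+1}c^{n+1}}.
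$$
For even $n$ the terms with $c$ and $-c$ cancel. Let $n$ be odd. Every
pair $(a,c)$ with $a>0$, $\gcd(a,N)=1$, $c\ne0$ and $N|c$ is uniquely a
multiple of a pair in the sum by a positive integer prime to $N$. So the
sum equals
$$
  \frac{2\zeta(n+1)\zeta(\tn+1)}{N^{n+1}\zeta(w+2)}
  \prod_{p|N}\frac{1-p^{-(\tn+1)}}{1-p^{-(w+2)}},
$$
and Euler's formula shows that the mean is $\kappa_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an integer matrix $g=\sm abcd$ with $N|c$ and $\det g>0$, put
$g':=WgW^{-1}=\sm d{-c/N}{-Nb}a$. Then
$$
  (-N)^\tn x^wQ_{\tn,g'}(Wx)=Q_{n,g}(x),\qquad
  \sgn(g'Wx)=\sgn(Wgx)=-\sgn(gx).
$$
If $abcd\ge0$, then $s(g')=-s(g)$. If $abcd<0$, then $ad>0>bc$, and
$s(g')=s(g)=-\sgn(ab)$. Therefore
\begin{equation}\label{eq:cancel}
  \phi_{n,g}(x)+(-N)^\tn x^w\phi_{\tn,g'}(Wx)=
  \begin{cases}0&\text{if }abcd\ge0,\\
  \sgn(ab)Q_{n,g}(x)&\text{if }abcd<0.\end{cases}
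\end{equation}

By \eqref{eq:recip} and Lemma \ref{lem:sym}(1),
$$
  \re r(R_n)(x)=F_{R_n}(x)+(-N)^\tn x^wF_{R_\tn}(Wx).
$$
We insert Proposition \ref{prop:key} for $n$ and for $\tn$. The map
$g\mapsto g'$ permutes $\G$, and $abcd=bc(bc+1)\ge0$ on $\G$. So the two
series cancel by \eqref{eq:cancel}, and we are left with
$$
  \re r(R_n)(x)=S_{N,w,n}(x)-\kappa_n-(-N)^\tn\kappa_\tn x^w
$$
for almost all $x$. Both sides are polynomials, so they are equal. In
view of Lemma \ref{lem:sym}(2) with $m=1$, this is the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:hecke}}

Write $H=H_{N,m}$ and $H'=WHW^{-1}$. The set $H'$ is defined like $H$,
with $\gcd(d,N)=1$ in place of $\gcd(a,N)=1$; equivalently,
$H'=\{mg^{-1}:g\in H\}$. Both sets are finite unions of double cosets of
$\G$. For $M\in\{H,H'\}$ put
$T_Mf:=m^{w/2}\sum_{g\in\G\backslash M}f|g$. Then $T_H=T_m$ and
$(T_Hf)|W=T_{H'}(f|W)$. The adjoint of the operator attached to
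$\G g\G$ is the one attached to $\G(\det g)g^{-1}\G$
\cite[Proposition 5.5.2]{DS}, so $T_H$ and $T_{H'}$ are adjoint to each
other.

\begin{prop}\label{prop:hecke}
Let $n$ be even, $0<n<w$, and let $M\in\{H,H'\}$. For almost all $x$,
$$
  F_{T_MR_n}(x)=\sum_{g\in M/\{\pm1\}}\phi_{n,g}(x)
  -\sum_{\sm a00d\in M,\ a>0}\frac{d^\tn B^0_{n+1}(ax)}{n+1}+A_{M,n}(x),
$$
and the series converges absolutely. Here $A_{M,n}=0$ unless $M=H'$ and
$N|m$, in which case
$$
  A_{H',n}(x)=\frac1{\tn+1}\sum_{h|(m/N)}\ \sum_{t|N}\mu(t)h^nt^\tn
  B^0_{\tn+1}\Bigl(\frac{mx}{ht}\Bigr).
$$
\end{prop}

\begin{proof}
The adjoint of $T_M$ sends $P_l$ to
$m^{w/2}\sum_{g\in M/\G_\infty}e_l|g^{-1}$. By \eqref{eq:fourier}, the
$n$-th period of this form is $\int_0^1F_{T_MR_n}e_l\,dx$. Substituting
$z=gu$ as before, we obtain
\begin{equation}\label{eq:unfoldM}
  \int_0^1F_{T_MR_n}(x)e_l(x)\,dx
  =\sum_{g\in M/\G_\infty}\int_{g^{-1}0}^{g^{-1}\infty}
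  Q_{n,g}(u)e_l(u)\,du\qquad(l\ge1).
\end{equation}
The convergence is again absolute. Indeed, only finitely many cosets
have $ac=0$, at most $m$ cosets share a first column $\pm(a,c)$, and
\eqref{eq:bound} holds with an extra factor $m^{w+1}$.

As in Proposition \ref{prop:key}, the terms with $ac\ne0$ add up to
$\int_0^1Ge_l\,dx$, where $G$ is the sum of $\phi_{n,g}$ over the
$g\in M/\{\pm1\}$ with $ac\ne0$. Changing the signs of $b$ and $c$ shows
that $G$ is odd, so its mean is zero. For the other terms we use the
identity
\begin{equation}\label{eq:dist}
  \sum_{b\bmod a}\int_{-b/a}^{i\infty}(au+b)^ke_l(u)\,du
  =-\int_0^1\frac{B_{k+1}(\{ax\})}{k+1}e_l(x)\,dx\qquad(a\ge1).
\end{equation}
By \eqref{eq:bfourier}, both of its sides equal $k!(-2\pi il/a)^{-k-1}$
if $a|l$, and vanish otherwise.

The cosets with $c=0$ are represented by $\sm ab0d\in M$ with $a>0$ and
$b$ modulo $a$. By \eqref{eq:dist}, their contribution to
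\eqref{eq:unfoldM} is $\int_0^1G_1e_l\,dx$, where
$$
  G_1(x)=-\sum_{\sm a00d\in M,\ a>0}\frac{d^\tn B_{n+1}(\{ax\})}{n+1}.
$$
Cosets with $a=0$ occur only if $M=H'$ and $N|m$. They are represented
by $\sm0{-h}{m/h}d$ with $h|(m/N)$, $d$ modulo $m/h$, and $\gcd(d,N)=1$,
and their paths start at $i\infty$. We detect the condition on $d$ by
$\sum_{t|\gcd(d,N)}\mu(t)$ and apply \eqref{eq:dist} with $a=m/(ht)$ and
$b=d/t$. The contribution is $\int_0^1G_2e_l\,dx$, where
$$
  G_2(x)=\frac1{\tn+1}\sum_{h|(m/N)}\ \sum_{t|N}\mu(t)h^nt^\tn
  B_{\tn+1}\Bigl(\Bigl\{\frac{mx}{ht}\Bigr\}\Bigr).
$$
When there are no such cosets we put $G_2=0$.

All these functions are real and have mean zero, so
$F_{T_MR_n}=G+G_1+G_2$ almost everywhere. Now apply \eqref{eq:bern} to
$G_1$ and $G_2$. Its polynomial part gives the Bernoulli terms of the
statement. Its finite sums give $\sum\phi_{n,g}$ over the
$g\in M/\{\pm1\}$ with $c=0$ and, after summing over $t$, over those
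with $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
By \eqref{eq:recip} and Lemma \ref{lem:sym},
$$
  r^-(T_mR_n)(x)=F_{T_HR_n}(x)+N^\tn x^wF_{T_{H'}R_\tn}(Wx).
$$
Insert Proposition \ref{prop:hecke}. Since $g\mapsto g'$ maps $H$
bijectively onto $H'$, formula \eqref{eq:cancel} reduces the two series
to the first sum in $S^m_{N,w,n}(x)$. The diagonal matrices
$\sm a00d\in H$ and $\sm d00a\in H'$ give the second sum. What remains
is $N^\tn x^wA_{H',\tn}(Wx)$. This vanishes if $N\nmid m$. If $N|m$, it
becomes the extra term of the theorem on writing $h=c$ and $t=N/d$. The
asserted polynomial identity thus holds almost everywhere, and hence
identically.
\end{proof}

\section{Proof of Theorem \ref{thm:basis} and Corollary \ref{cor:matrix}}

As in \cite{FY}, we reduce Theorem \ref{thm:basis} to the
nonsingularity of a matrix of zeta values. For this it is enough to
observe that the matrix is positive definite.

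\begin{proof}[Proof of Theorem \ref{thm:basis}]
For $1\le p,q\le d_w$, take $(n,j)=(2p,2q-1)$ in the case of the first
family, and $(n,j)=(2p-1,2q)$ in the case of the third. Put
$k=w+1-n-j=w+2-2p-2q$. Then $k\ge4$, so $n+1<w-j<w$. Only the first term
of $S_{2,w,n}$ therefore contributes to the coefficient of $X^{w-j}$ in
Theorem \ref{thm:main}, and this coefficient is
$$
  2^{\tn-j}\frac{\tn!}{j!}\cdot\frac{B_k}{k!}
  =-\frac{2^{\tn-j+1}\,\tn!}{j!\,(2\pi i)^{w+1-n-j}}\,\zeta(w+2-2p-2q).
$$
After its rows and columns are multiplied by nonzero numbers, the matrix
of these coefficients becomes $[\zeta(w+2-2p-2q)]$. For a nonzero real
vector $(x_p)$ we have
$$
  \sum_{p,q}x_px_q\,\zeta(w+2-2p-2q)
  =\sum_{t=1}^\infty t^{-w-2}\Bigl(\sum_px_pt^{2p}\Bigr)^2>0.
$$
So the matrix is nonsingular, and the first and third families are
bases. By Lemma \ref{lem:sym}(1), so are the other two. If $r^+(f)=0$
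or $r^-(f)=0$, then $f$ is orthogonal to the first or the third family,
respectively, and hence $f=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
Write $T_mR_{2j}=\sum_kt_{kj}R_{2k}$. Applying $r^-$ and pairing with
$S_{2,w,2i}$ gives $\BS_2=\BS_1[t_{kj}]$. The matrix $\BS_1$ is
invertible, since it is the Gram matrix of the linearly independent real
polynomials $S_{2,w,2i}=r^-(R_{2i})$.
\end{proof}

\end{document}
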